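\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\br}{\mathbb R}
\newcommand{\bc}{\mathbb C}
\newcommand{\bh}{\mathbb H}
\newcommand{\bF}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Restriction of complementary series]
{Restriction of complementary series of rank one Lie groups
by averaging the Knapp--Stein kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Speh and Zhang on the
discrete components of the spherical complementary series of
$SO_0(n,1;\bF)$, $\bF=\br,\bc,\bh$, under the subgroup
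$SO_0(n-1,1;\bF)$. Averaged over the rotations of the last coordinate,
the kernel of the unitary norm becomes a sum of positive definite
kernels on the ball of the subgroup. Each discrete component comes
from one term of this sum by an orthogonal projection.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the main theorem of Speh and Zhang
\cite[Theorem 5.1]{SZ}. Let $(\pi_\mu,H)$, $\mu<\rho_H$, be a spherical
complementary series representation of $H=SO_0(n,1;\bF)$, where
$\bF=\br,\bc,\bh$, and let $H_1=SO_0(n-1,1;\bF)$. The theorem says that
the complementary series $(\pi_{\mu+2j},H_1)$ is a direct summand of
$\pi_\mu|_{H_1}$ for every integer $j\ge0$ with $\mu+2j<\rho_{H_1}$.

The summand with $j=0$ was found by Speh--Venkataramana \cite{SV} for
$\bF=\br$, using the Fourier transform, and by Zhang \cite{Z} in general,
using estimates for spherical harmonics. To reach all $j$, Speh and
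Zhang imbed $\pi_\mu$ in a holomorphic representation of a larger
Hermitian group. They apply a holomorphic branching rule there, and
return through the corresponding imbedding for $H_1$. These imbeddings
are established, for each $\bF$, by computing the norm of an explicit
power series.

A second proof is due to M\"ollers--\O rsted--Zhang \cite{MOZ}, who also
treat other subgroups. They construct intertwining differential
operators by a recursion, and prove their boundedness with the
Plancherel formula for H-type groups. For $\bF=\br$ there are further
proofs, based on Juhl's differential operators (\cite[\S6]{SZ},
\cite{KS}) or on the complete branching law \cite{MO,W}. An approach
through the types of the maximal compact subgroup is developed for
$\bF=\br,\bc$ in \cite{FO}.

\medskip
Here we give a short proof for all three fields and the whole range of
parameters; see Theorem \ref{main}. Write the points of the unit sphere
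of $\bF^n$ as $x=(x',x_n)$. The unitary norm of the complementary series
has the kernel $|1-y^*x|^{-\mu}$. Its mean over the rotations of
$x_n\in\bF$ is
\[
\sum_{k=0}^\infty\gamma_k\,
\frac{|x_n|^{2k}\,|y_n|^{2k}}{|1-y'^*x'|^{\mu+2k}},
\qquad \gamma_k>0 .
\]
Every term is positive definite, and is therefore dominated by the sum.
Let $\cH_s$ be the Hilbert space obtained from the measures on the
closed unit ball of $\bF^{n-1}$ and the kernel $|1-y'^*x'|^{-s}$. On the
space $V$ of functions of $x'$ we get bounded $H_1$-intertwining
operators
\[
\begin{CD}
(\pi_\mu,H)\supset V @>{P_j}>> \cH_{\mu+2j} @>{R}>> (\pi_{\mu+2j},H_1).
\end{CD}
\]
The operator $P_j$ multiplies by $|x_n|^{2j}$ and pushes forward along
$x\mapsto x'$. The operator $R$ is the orthogonal projection onto the
closed span of the densities on the boundary of the ball. The
composition is non-zero because the integral of a positive function is
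positive.

\medskip
Compared with the earlier proofs, this needs no larger group, no
differential operators, no Plancherel formula and no asymptotic
estimates. From the representation theory of $H$ and $H_1$ we quote
only the classical construction of the complementary series. In the
last section we obtain in the same way the additional summands
$\pi_{\mu+j}$, $j$ odd, of the real case \cite[Theorem 6.2]{SZ}.

Several ingredients are known, although we prove what we use. The
positivity in Lemma \ref{kernel} also underlies \cite{SZ}, and the
series in its proof are special cases of the Faraut--Kor\'anyi expansion
\cite{FK}. The kernels of the spaces $\cH_s$ are the Berezin kernels of
the canonical representations \cite{DH}. The idea of getting a discrete
component from boundary measures of finite norm goes back to
Neretin--Olshanski \cite{NO}, and expansion in the normal variable is
familiar for holomorphic representations \cite{JV}. The closest work is
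\cite[\S3]{MOZ}. There, following Beckmann--Clerc \cite{BC},
multiplication by a power of the normal variable is composed with
Knapp--Stein operators. Our operator $RP_j$ is essentially theirs, and its
integral kernel belongs to the family constructed in \cite{KS,MOO}. Our
contribution is the observation that its boundedness can be read off
from the displayed mean value (Proposition \ref{norm}).

\section{Spherical complementary series of rank one groups}

We begin with notation and standard facts. Let $n\ge2$, and let $H$ be
$SO_0(n,1)$, $SU(n,1)$ or $Sp(n,1)$ according as $\bF=\br,\bc$ or $\bh$.
Put
\[
\rho_H=\begin{cases}\frac{n-1}2,&\bF=\br,\\ n,&\bF=\bc,\\
2n+1,&\bF=\bh,\end{cases}
\qquad\qquad
\mu_0=\begin{cases}0,&\bF=\br,\bc,\\ 2,&\bF=\bh.\end{cases}
\]
Elements of $\bF^n$ are columns, and $y^*x=\sum_i\bar y_ix_i$. Let $B$
be the \emph{closed} unit ball of $\bF^n$, $S$ the unit sphere, and $dx$
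the rotation invariant probability measure on $S$. The group $H$ acts on
$B$ and on $S$, with a positive cocycle $J$, by
\[
hx=(ax+b)(cx+d)^{-1},\qquad J(h,x)=|cx+d|,\qquad
h=\begin{bmatrix}a&b\\c&d\end{bmatrix}.
\]
Since $h$ preserves the Hermitian form of signature $(n,1)$,
\begin{equation}\label{cov}
|1-(hy)^*(hx)|=\frac{|1-y^*x|}{J(h,x)\,J(h,y)} .
\end{equation}

The spherical principal series is given on functions on $S$ by
\[
\pi_\mu(h)f(x)=J(h^{-1},x)^{-\mu}f(h^{-1}x).
\]
The Jacobian of $h$ on $S$ is $J(h,x)^{-2\rho_H}$. Hence, for
$\varphi,f\in C(S)$,
\begin{equation}\label{dual}
\int_S\varphi(x)\,\pi_{2\rho_H-\mu}(h)f(x)\,dx
=\int_S\varphi(hx)\,J(h,x)^{-\mu}f(x)\,dx .
\end{equation}

\begin{theorem}[\cite{Ko,KnS,JW}]\label{cs}
Let $\mu_0<\mu<\rho_H$. The integral
\[
(f,g)_\mu=\int_S\int_S\frac{f(x)\overline{g(y)}}{|1-y^*x|^{\mu}}\,dx\,dy,
\qquad f,g\in C(S),
\]
converges absolutely and is an inner product invariant under
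$\pi_{2\rho_H-\mu}$. The completion $\cC_\mu$ of $C(S)$ is an
irreducible unitary representation of $H$.
\end{theorem}

The Knapp--Stein operator, with kernel $|1-y^*x|^{-\mu}$, identifies
$\cC_\mu$ with the unitarization of $\pi_\mu$. We use $\cC_\mu$ as our
model of the complementary series $(\pi_\mu,H)$.

Let $H_1=SO_0(n-1,1;\bF)$ be the subgroup fixing the $n$-th basis
vector. Its ball and sphere in $\bF^{n-1}$ are denoted by $B_1$ and
$S_1$, the probability measure on $S_1$ by $d\xi$, and its complementary
series by $\cC^\flat_s$, $\mu_0<s<\rho_{H_1}$. For $h\in H_1$ and
$x=(x',x_n)\in S$ we have $x'\in B_1$ and
\begin{equation}\label{sub}
J(h,x)=J(h,x'),\qquad (hx)'=hx',\qquad
|(hx)_n|=\frac{|x_n|}{J(h,x')} .
\end{equation}

\section{Positive definite kernels on the ball and the complementary
series of $H_1$}

Let $\Omega=\{u\in\bF;\ |u|=1\}$, with Haar probability measure $du$,
and write $(\nu)_k=\nu(\nu+1)\cdots(\nu+k-1)$. Both parts of the
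following lemma come from the binomial series.

\begin{lemma}\label{kernel}
Let $s>\mu_0$.
\begin{enumerate}
\item The kernel $|1-y^*x|^{-s}$ is positive definite on the open unit
ball of $\bF^{n-1}$.
\item There are constants $\gamma_k(s)>0$ such that, for $q\in\bF$ with
$|q|<1$,
\[
\int_\Omega|1-qu|^{-s}\,du=\sum_{k=0}^\infty\gamma_k(s)\,|q|^{2k}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\nu=s/2$.

$\bF=\br,\bc$. The function $|1-q|^{-s}$ equals, respectively,
\[
\sum_{k\ge0}\frac{(s)_k}{k!}\,q^k,\qquad\qquad
\sum_{k,l\ge0}\frac{(\nu)_k(\nu)_l}{k!\,l!}\,q^k\bar q^{\,l}.
\]
All coefficients are positive. The kernels $y^*x$ and $\overline{y^*x}$
are positive definite, and hence so are their products. This gives (1).
Averaging over $\Omega$ keeps exactly the monomials $|q|^{2k}$, which
gives (2).

$\bF=\bh$. Here $\nu>1$. View quaternions as complex $2\times2$
matrices, so that $\bar q$ is the adjoint of $q$, $\det q=|q|^2$ and
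$\Omega=SU(2)$. The eigenvalues $z,w$ of $q$ have modulus $|q|$, and
$|1-q|^2=(1-z)(1-w)$. Put $\beta_k=(\nu-1)_k/k!>0$. Since
$(\nu)_k/k!=\beta_k(1+\frac k{\nu-1})$,
\begin{align*}
(z-w)|1-q|^{-s}
&=(1-z)^{-\nu}(1-w)^{1-\nu}-(1-z)^{1-\nu}(1-w)^{-\nu}\\
&=\sum_{l>k\ge0}\frac{l-k}{\nu-1}\,\beta_k\beta_l\,(z^lw^k-z^kw^l).
\end{align*}
Set $l=k+m+1$ and divide by $z-w$; the case $z=w$ follows by continuity.
The trace of $q$ on the $m$-th symmetric power of $\bc^2$ is
$z^m+z^{m-1}w+\dots+w^m$, so we obtain
\begin{equation}\label{quat}
|1-q|^{-s}=\sum_{k,m\ge0}\frac{m+1}{\nu-1}\,\beta_k\beta_{k+m+1}\,
|q|^{2k}\tr\Sym^m(q),
\end{equation}
locally uniformly for $|q|<1$. Again all coefficients are positive.

Now $|q|^{2k}\tr\Sym^m(q)=\tr\Phi(q)$, where
$\Phi(A)=(\wedge^2A)^{\otimes k}\otimes\Sym^m(A)$. The operation $\Phi$
is defined on complex matrices of any size, and it respects products and
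adjoints. Regarding $x,y\in\bh^{n-1}$ as $(2n-2)\times2$ matrices, we
see that $\tr\Phi(y^*x)=\tr(\Phi(y)^*\Phi(x))$ is a positive definite
kernel. This gives (1). For $m>0$ the representation $\Sym^m$ of $SU(2)$
has no invariant vector, so $\int_\Omega\Sym^m(u)\,du=0$. Averaging
\eqref{quat} therefore keeps exactly the terms with $m=0$, which gives
(2).
\end{proof}

For complex Borel measures on the closed ball $B_1$ put
\[
\langle\sigma,\tau\rangle_s
=\int_{B_1}\int_{B_1}\frac{d\sigma(x)\,d\bar\tau(y)}{|1-y^*x|^{s}},
\]
the kernel being $+\infty$ where $y^*x=1$. Let $\cM_s$ be the set of
those $\sigma$ whose total variation satisfies
$\langle|\sigma|,|\sigma|\rangle_s<\infty$.

\begin{lemma}\label{energy}
Let $s>\mu_0$. For $\sigma,\tau\in\cM_s$ the integral
$\langle\sigma,\tau\rangle_s$ converges absolutely, and
$\langle\sigma,\sigma\rangle_s\ge0$. In particular $\cM_s$ is a vector
space.
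\end{lemma}

\begin{proof}
Let $K_r(x,y)=|1-ry^*x|^{-s}$. For $0<r<1$ this kernel is continuous on
$B_1\times B_1$, and it is positive definite by Lemma \ref{kernel}(1)
applied to $\sqrt r\,x$ and $\sqrt r\,y$. It thus defines a positive
semi-definite form on all complex measures on $B_1$. For $|q|\le1$ we
have
\[
|1-q|\le|1-rq|+(1-r)\le2|1-rq|,
\]
so $K_r\le2^sK_1$. The Cauchy--Schwarz inequality for $K_r$ now gives
\[
\Big(\iint K_r\,d|\sigma|\,d|\tau|\Big)^2
\le4^s\langle|\sigma|,|\sigma|\rangle_s\,\langle|\tau|,|\tau|\rangle_s .
\]
Let $r\to1$. The first claim follows from Fatou's lemma, and the second
from dominated convergence in $\iint K_r\,d\sigma\,d\bar\sigma\ge0$.
\end{proof}

Let $\cH_s$ be the Hilbert space obtained by dividing $\cM_s$ by its
null vectors and completing. The group $H_1$ acts on measures by
\begin{equation}\label{act}
\int\varphi\;d\,U_s(h)\sigma=\int\varphi(hx)\,J(h,x)^{-s}\,d\sigma(x),
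\qquad\varphi\in C(B_1).
\end{equation}
By \eqref{cov} this action preserves $\cM_s$ and its form. So the
$U_s(h)$ form a group of unitary operators on $\cH_s$.

Suppose now that $\mu_0<s<\rho_{H_1}$, and consider the measures
$g\,d\xi$, $g\in C(S_1)$, carried by the boundary of $B_1$. On them
$\langle\cdot,\cdot\rangle_s$ is exactly the integral of Theorem
\ref{cs} for $H_1$, so they lie in $\cM_s$. Likewise \eqref{act} is
exactly \eqref{dual} for $H_1$. Their closure in $\cH_s$ is therefore
the representation $\cC_s^\flat$. As this subspace is invariant, the
orthogonal projection
\begin{equation}\label{proj}
R:\cH_s\to\cC^\flat_s
\end{equation}
commutes with $H_1$.

\section{The expansion of the norm of $(\pi_\mu,H)$ under $H_1$}

Fix $\mu_0<\mu<\rho_H$. Let $V\subset\cC_\mu$ be the space of continuous
functions on $S$ which depend only on $x'$. It contains the constant
function $1$, and it is $H_1$-invariant by \eqref{sub}. For $f\in V$ and
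an integer $k\ge0$ define a measure $P_kf$ on $B_1$ by
\[
\int\varphi\;dP_kf=\int_S\varphi(x')\,|x_n|^{2k}f(x)\,dx .
\]

\begin{proposition}\label{norm}
The operator $P_k$ maps $V$ into $\cM_{\mu+2k}$ and intertwines the
actions of $H_1$. For $f\in V$,
\begin{equation}\label{sum}
(f,f)_\mu=\sum_{k=0}^\infty\gamma_k(\mu)\,
\langle P_kf,P_kf\rangle_{\mu+2k}.
\end{equation}
\end{proposition}

\begin{proof}
For $x,y\in S$ put $\alpha=1-y'^*x'$, so that
$1-y^*x=\alpha-\bar y_nx_n$. We have
\[
|\alpha|^2-|x_n|^2|y_n|^2
\ge(1-|x'||y'|)^2-(1-|x'|^2)(1-|y'|^2)=(|x'|-|y'|)^2 .
\]
Hence $|\bar y_nx_n|<|\alpha|$ for almost all $(x,y)$. For these pairs
Lemma \ref{kernel}(2), with $q=\alpha^{-1}\bar y_nx_n$, gives
\begin{equation}\label{mean}
\int_\Omega\frac{du}{|\alpha-\bar y_nx_nu|^{\mu}}
=\sum_{k=0}^\infty\gamma_k(\mu)\,
\frac{|x_n|^{2k}|y_n|^{2k}}{|1-y'^*x'|^{\mu+2k}} .
\end{equation}
Multiply by $f(x)\overline{f(y)}$ and integrate over $S\times S$. The
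rotation $x\mapsto(x',x_nu)$ preserves $dx$, $f$ and $\alpha$, so the
left side gives $(f,f)_\mu$. For $f=1$ the right side can be integrated
term by term, by monotone convergence. This proves \eqref{sum} for
$f=1$, and shows that $P_k1\in\cM_{\mu+2k}$. A general $f\in V$ is
bounded, so $P_kf\in\cM_{\mu+2k}$, and \eqref{sum} follows by dominated
convergence.

Finally, for $h\in H_1$, formulas \eqref{dual}, \eqref{sub} and
\eqref{act} give
\begin{align*}
\int\varphi\;dP_k\big(\pi_{2\rho_H-\mu}(h)f\big)
&=\int_S\varphi(hx')\,J(h,x')^{-\mu-2k}|x_n|^{2k}f(x)\,dx\\
&=\int\varphi\;d\,U_{\mu+2k}(h)P_kf .\qedhere
\end{align*}
\end{proof}

\section{Discrete summands of $(\pi_\mu,H)$ under the subgroup $H_1$}

The theorem of Speh and Zhang now follows.

\begin{theorem}\label{main}
Let $0<\mu<\rho_H$ if $\bF=\br,\bc$, and $2<\mu<\rho_H$ if $\bF=\bh$.
For every integer $j\ge0$ with $\mu+2j<\rho_{H_1}$, the restriction of
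$(\pi_\mu,H)$ to $H_1$ has a direct summand unitarily equivalent to
$(\pi_{\mu+2j},H_1)$.
\end{theorem}

\begin{proof}
Put $s=\mu+2j$, so that $\mu_0<s<\rho_{H_1}$. By Lemma \ref{energy} all
terms in \eqref{sum} are non-negative. Hence
\[
\langle P_jf,P_jf\rangle_s\le\gamma_j(\mu)^{-1}(f,f)_\mu,\qquad f\in V.
\]
With $R$ as in \eqref{proj}, the operator $T_j=RP_j$ thus extends to a
bounded $H_1$-intertwining operator from the closure
$\overline V\subset\cC_\mu$ to $\cC_s^\flat$. It is non-zero, since the
measure $d\xi$ lies in $\cC^\flat_s$ and
\[
\langle T_j1,d\xi\rangle_s=\langle P_j1,d\xi\rangle_s
=\int_{S_1}\int_S\frac{|x_n|^{2j}}{|1-\xi^*x'|^{s}}\,dx\,d\xi>0 .
\]
As $\cC^\flat_s$ is irreducible, Schur's lemma gives
$T_jT_j^*=\lambda I$ with $\lambda>0$. So $\lambda^{-1/2}T_j^*$ is an
$H_1$-equivariant isometry of $\cC^\flat_s$ into $\cC_\mu$.
\end{proof}

\section{The remaining shifts in the real case}

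For $\bF=\br$ the averaging can be omitted, and the odd shifts appear as
well.

\begin{theorem}
Let $\bF=\br$ and $\mu>0$. For every integer $j\ge0$ with
$\mu+j<\frac{n-2}2$, the restriction of $(\pi_\mu,H)$ to $H_1$ has a
direct summand unitarily equivalent to $(\pi_{\mu+j},H_1)$.
\end{theorem}

\begin{proof}
For any $f\in C(S)$ let $Q_kf$ be the image of the measure
$x_n^kf(x)\,dx$ under $x\mapsto x'$. In place of \eqref{mean} use the
binomial series
\[
(\alpha-x_ny_n)^{-\mu}
=\sum_{k=0}^\infty\frac{(\mu)_k}{k!}\,\frac{x_n^ky_n^k}{\alpha^{\mu+k}},
\]
valid almost everywhere on $S\times S$. The sum of the absolute values
of its terms is at most
$(\alpha-x_ny_n)^{-\mu}+(\alpha+x_ny_n)^{-\mu}$, which is integrable.
Hence $Q_kf\in\cM_{\mu+k}$ and
\[
(f,f)_\mu=\sum_{k=0}^\infty\frac{(\mu)_k}{k!}\,
\langle Q_kf,Q_kf\rangle_{\mu+k}.
\]
Since $H_1$ is connected, $cx+d>0$ for $h\in H_1$, and so
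$(hx)_n=x_n/J(h,x')$. As in Proposition \ref{norm}, $Q_k$ therefore
intertwines $\pi_{2\rho_H-\mu}|_{H_1}$ with $U_{\mu+k}$. It follows as
before that $RQ_j$ extends to a bounded $H_1$-intertwining operator
$\cC_\mu\to\cC^\flat_{\mu+j}$. For $f=x_n^j$ the measure $Q_jf$ is
positive and non-zero, so $\langle RQ_jf,d\xi\rangle_{\mu+j}>0$. Schur's
lemma completes the proof.
\end{proof}

\end{document}
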